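\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=cyan,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\minus}{\smallsetminus}
\newcommand{\gap}{\frac{\sigma_1}{\sigma_2}}
\DeclareMathOperator{\tr}{tr}

\title[Singular value gaps in ping-pong semigroups]{A short proof of the singular value gap estimates for ping-pong semigroups}
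\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Tsouvalas and Weisman on singular value gaps of reduced words in two $1$-divergent subsemigroups of $\GL_d(\K)$ in ping-pong position. Three of the four estimates follow from a bound on one matrix coefficient and need no divergence hypothesis. The remaining one follows by dilating in affine charts. We also give a direct proof of their theorem on free products of discrete subgroups of $\SL_d(\R)$, in smaller dimension and with no loss in the exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ping-pong arguments turn inclusions between subsets of a space into information about long products of transformations. For matrices acting on projective space, one hopes to learn how the singular values of a product compare with those of its factors. Such comparisons are what allow properties like undistortedness to pass from two groups to the group they generate.

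Combination theorems for free products of Anosov subgroups were obtained by Dey--Kapovich \cite{DK} and Danciger--Gu\'eritaud--Kassel \cite{DGK}. Tsouvalas and Weisman \cite{TW} then proved singular value estimates which require no Anosov assumption. This note gives new proofs of both of their main results (Theorems~\ref{thm:main} and~\ref{thm:free} below). We use only linear algebra and compactness, together with Malcev's residual finiteness theorem for the second result.

\subsection{Estimates for $1$-divergent semigroups}

Let $\K$ be $\R$ or $\mathbb{C}$, and let $d\ge2$. The singular values of $g\in\GL_d(\K)$ are written $\sigma_1(g)\ge\dots\ge\sigma_d(g)$, and the moduli of its eigenvalues $\ell_1(g)\ge\dots\ge\ell_d(g)$. A semigroup $\Gamma\subset\GL_d(\K)$ is \emph{$1$-divergent} if for each $M$ only finitely many $\gamma\in\Gamma$ satisfy $\gap(\gamma)\le M$.

Given semigroups $\Gamma_1,\Gamma_2$, a \emph{reduced word} of length $n$ is a product $\gamma_1\cdots\gamma_n$ with $\gamma_k\in\Gamma_{i_k}\minus\{I_d\}$ and $i_k\ne i_{k+1}$ for $k<n$. We regard the \emph{labels} $i_k\in\{1,2\}$ as part of the word, so $\Gamma_1$ and $\Gamma_2$ are allowed to overlap.

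\begin{definition}[{\cite[Def.~1.1]{TW}}]\label{def:pp}
Let $U_1,U_2\subset\mathbb{P}(\K^d)$ and $V_1,V_2\subset\Gr_{d-1}(\K^d)$ be nonempty open sets. Two semigroups $\Gamma_1,\Gamma_2\subset\GL_d(\K)$ are \emph{in ping-pong position} relative to these sets if, for $\{i,j\}=\{1,2\}$:
\begin{enumerate}
\item no point of $\overline{U_i}$ lies on a hyperplane belonging to $\overline{V_j}$;
\item each $\gamma\in\Gamma_i\minus\{I_d\}$ satisfies $\gamma\overline{U_j}\subset U_i$ and $\gamma^{-1}\overline{V_j}\subset V_i$.
\end{enumerate}
\end{definition}

Nonemptiness of the four sets is implicit in \cite{TW}.

\begin{theorem}\label{thm:main}
Let $\Gamma_1,\Gamma_2\subset\GL_d(\K)$ be $1$-divergent semigroups in ping-pong position. There are constants $\lambda>1$ and $c\in(0,1]$ such that every reduced word $g=\gamma_1\cdots\gamma_n$ satisfies:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=4pt]
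\item\label{i} $\displaystyle\gap(g)\ge\tfrac12\lambda^n$;
\item\label{ii} $\sigma_1(g)\ge c^n\,\sigma_1(\gamma_1)\cdots\sigma_1(\gamma_n)$;
\item\label{iii} $\displaystyle\gap(g)\ge c^{2n}\,\gap(\gamma_1)\cdots\gap(\gamma_n)$;
\item\label{iv} $\displaystyle\frac{\ell_1}{\ell_2}(g)\ge c^{2n}\,\gap(\gamma_1)\cdots\gap(\gamma_n)$, provided $n$ is even.
\end{enumerate}
Parts \ref{ii}--\ref{iv} hold without the divergence hypothesis, and $c$ depends only on $U_1,U_2,V_1,V_2$.
\end{theorem}

This contains \cite[Thm.~1.2]{TW}, with $C_1=\frac12$, $C_2=c$ and $C_3=C_4=c^2$.

The original proof, which is the only earlier one we know, rests on seven preliminary lemmas about Cartan decompositions and balls in projective space. It also quotes a strict contraction theorem for Zimmer's Carath\'eodory metrics \cite[Thm.~2.8]{TW}. It establishes \ref{i} first, deduces that $\langle\Gamma_1,\Gamma_2\rangle$ is $1$-divergent, and then obtains \ref{ii} and \ref{iii} by two separate inductions which track singular directions.

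We proceed in the opposite order, and need neither singular directions nor a metric on projective space. Transversality at the point where two words meet shows that the norm is almost multiplicative (Lemma~\ref{lem:product}). This gives \ref{ii}--\ref{iv} at once, and it reduces \ref{i} to words in a finite alphabet. For such words, one can insert a dilation of fixed ratio after every letter without leaving the ping-pong sets, and this forces an exponential gap (Lemma~\ref{lem:finite}).

\begin{remark}
Both lemmas have antecedents, although we quote no result from them. Lower bounds on the norm for matrices preserving a multicone appear in Bochi--Morris \cite{BM} and B\'ar\'any--K\"aenm\"aki--Morris \cite[Lem.~3.10]{BKM}. Over $\R$, Lemma~\ref{lem:finite} is a variant of the implication from invariant multicones to domination in Bochi--Gourmelon \cite[Thm.~B]{BG}; for complex cones, see Rugh \cite{Rugh} and Dubois \cite{Dubois}. The dilation is adapted from the proof of the Earle--Hamilton fixed point theorem \cite{EH} (see also \cite{Harris}), where it is used to contract an invariant metric. Here we iterate it directly. Passing from norms to gaps by means of $\wedge^2$ and Gelfand's formula is standard, and is also how \ref{iv} is derived in \cite{TW}.
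\end{remark}

\subsection{Estimates for arbitrary free products}

The second result concerns groups which are not given in ping-pong position.

\begin{theorem}\label{thm:free}
Let $d\ge2$ and $m\ge\frac{d(d+1)}2+1$. There is a representation $\rho:\SL_d(\R)\ast\SL_d(\R)\to\GL_m(\R)$ for which the following holds. Any two finitely generated discrete groups $\Gamma_1,\Gamma_2<\SL_d(\R)$ have finite-index subgroups $H_1,H_2$ such that $\rho$ is discrete and faithful on $H_1\ast H_2$, and
\[
\frac{\sigma_1}{\sigma_m}\big(\rho(\gamma_1\cdots\gamma_n)\big)\ge\prod_{k=1}^n\Big(\frac{\sigma_1}{\sigma_d}(\gamma_k)\Big)^2
\]
for all reduced words $\gamma_1\cdots\gamma_n\in H_1\ast H_2$.
\end{theorem}

This implies \cite[Thm.~1.6]{TW}, which has $m=\frac{d^2(d+1)^2}4+1$ and exponent $2-\eps$, and whose proof relies on convex projective geometry from \cite{DGK}.

\begin{remark}
Discrete embeddings of free products in dimension $\frac{d(d+1)}2+1$, built from the symmetric square and a trivial summand, are due to Danciger--Gu\'eritaud--Kassel \cite[Cor.~1.10]{DGK}. We use the same representation of each factor. The closest argument to ours is that of Tsouvalas over discretely valued fields \cite[Prop.~2.3]{Ts}, which also starts from a matrix coefficient comparable to the norm and then conjugates by a large matrix. Over $\R$, the trace supplies such a coefficient, and an explicit transvection serves as the conjugating matrix.
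\end{remark}

\section{Preliminaries}

\subsection{Singular values}

Vectors in $\K^d$ are columns and linear forms are rows. Both carry the standard norm, and matrices carry the operator norm. For $g\in\GL_d(\K)$ and any hyperplane $W\subset\K^d$, we have
\begin{equation}\label{eq:facts}
\gap(g)=\frac{\|g\|^2}{\|\wedge^2g\|},\qquad
\sigma_2(g)\le\big\|g|_W\big\|,\qquad
\frac{\ell_1}{\ell_2}(g)=\lim_{k\to\infty}\Big(\gap(g^k)\Big)^{1/k}.
\end{equation}
The first formula holds because $\|g\|=\sigma_1(g)$ and $\|\wedge^2g\|=\sigma_1(g)\sigma_2(g)$. The second is the min-max principle. The third is Gelfand's formula for $g$ and $\wedge^2g$.

\subsection{Ping-pong for vectors and linear forms}\label{sec:cones}

Suppose $\Gamma_1,\Gamma_2$ are in ping-pong position, and write $i'=3-i$. Let $\cU_i$ be the set of nonzero vectors representing points of $U_i$, and let $\cV_i$ be the set of nonzero linear forms whose kernels belong to $V_i$. These sets are nonempty, open, and invariant under nonzero scalars. They have the following properties.
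\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} There is $\eps\in(0,1]$ such that $|fu|\ge\eps\|f\|\|u\|$ for all $f\in\cV_{i'}$, $u\in\cU_i$ and $i=1,2$.
\item\label{P2} If a reduced word $g$ has first label $a$ and last label $b$, then $g\,\cU_{b'}\subset\cU_a$ and $\cV_{a'}\,g\subset\cV_b$.
\item\label{P3} For each $\gamma\in\Gamma_i\minus\{I_d\}$ there is $\delta>0$ such that $q+e\in\cU_i$ whenever $q\in\gamma\,\cU_{i'}$ and $\|e\|\le\delta\|q\|$.
\end{enumerate}
Indeed, \ref{P1} is Definition~\ref{def:pp}(1) together with compactness. Property \ref{P2} follows by applying Definition~\ref{def:pp}(2) one letter at a time, since $\gamma^{-1}\ker f=\ker(f\gamma)$. Property \ref{P3} holds because the unit vectors representing points of $\gamma\overline{U_{i'}}$ form a compact subset of the open set $\cU_i$.

\section{Estimates for $1$-divergent semigroups}

We keep the notation of Section~\ref{sec:cones}. Divergence is not assumed until the proof of part \ref{i}.

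\subsection{Two lemmas}

\begin{lemma}\label{lem:product}
There is $c\in(0,1]$, depending only on $U_1,U_2,V_1,V_2$, such that whenever $g$, $h$ and their concatenation $gh$ are reduced words,
\[
\|gh\|\ge c\,\|g\|\,\|h\|\qquad\text{and}\qquad\gap(gh)\ge c^2\,\gap(g)\,\gap(h).
\]
\end{lemma}

\begin{proof}
A nonempty open subset of a vector space spans it. Hence, for $i=1,2$, the functions
\[
A\mapsto\sup_{u\in\cU_i,\ \|u\|=1}\|Au\|\qquad\text{and}\qquad A\mapsto\sup_{f\in\cV_i,\ \|f\|=1}\|fA\|
\]
are norms on the space of $d\times d$ matrices. Choose $\kappa\in(0,1]$ so that all four are at least $\kappa\|A\|$.

Let $a$ be the first label of $g$, and let $i$ and $b$ be the first and last labels of $h$. Then $g$ has last label $i'$. For $f\in\cV_{a'}$ and $u\in\cU_{b'}$ of norm one, \ref{P2} gives $fg\in\cV_{i'}$ and $hu\in\cU_i$. So by \ref{P1},
\[
\|gh\|\ge|(fg)(hu)|\ge\eps\,\|fg\|\,\|hu\|.
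\]
Taking suprema over $f$ and $u$ proves the first inequality, with $c=\eps\kappa^2$. The second follows from the first by \eqref{eq:facts}, since $\|\wedge^2(gh)\|\le\|\wedge^2g\|\,\|\wedge^2h\|$.
\end{proof}

\begin{lemma}\label{lem:finite}
For every finite set $F\subset(\Gamma_1\cup\Gamma_2)\minus\{I_d\}$ there are $C>0$ and $\mu>1$ such that $\gap(g)\ge C\mu^n$ for all reduced words $g$ of length $n$ with letters in $F$.
\end{lemma}

\begin{proof}
If $p,q\in\cU_i$ and $fp=fq$ for some $f\in\cV_{i'}$, then \ref{P1} gives $\eps\|p\|\le\|q\|$ and $\eps\|q\|\le\|p\|$. Consequently
\begin{equation}\label{eq:chart}
\|q-p\|\le\tfrac2\eps\min\{\|p\|,\|q\|\}.
\end{equation}
Take $\delta>0$ for which \ref{P3} holds for all $\gamma\in F\cap\Gamma_i$ and $i=1,2$, and put $\mu=1+\eps\delta/2$. We claim that for $\gamma\in F\cap\Gamma_i$ and $f\in\cV_{i'}$,
\begin{equation}\label{eq:dilate}
x,\ x+v\in\cU_{i'}\ \text{ and }\ f\gamma v=0\quad\Longrightarrow\quad\gamma(x+\mu v)\in\cU_i.
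\end{equation}
To see this, apply \eqref{eq:chart} to $p=\gamma x$ and $q=\gamma(x+v)$. It gives $\|(\mu-1)\gamma v\|\le\delta\|q\|$, so $\gamma(x+\mu v)=q+(\mu-1)\gamma v$ lies in $\cU_i$ by \ref{P3}.

Fix $r>0$ such that each of $\cU_1,\cU_2$ contains a closed ball of radius $r$ centered at a unit vector. Let $g=\gamma_1\cdots\gamma_n$ be a reduced word with letters in $F$ and labels $i_1,\dots,i_n$. Let $x$ be the center of such a ball in $\cU_{i_n'}$, pick $f\in\cV_{i_1'}$, and let $v$ be any vector of norm $r$ in the hyperplane $W=\ker(fg)$. Then
\[
\gamma_k\cdots\gamma_n\big(x+\mu^{n-k+1}v\big)\in\cU_{i_k}\qquad\text{for }k=n,n-1,\dots,1.
\]
This follows by downward induction, starting from $x+v\in\cU_{i_n'}$. At step $k$, apply \eqref{eq:dilate} to the letter $\gamma_k$, the form $f\gamma_1\cdots\gamma_{k-1}\in\cV_{i_k'}$, and the vectors $\gamma_{k+1}\cdots\gamma_nx\in\cU_{i_k'}$ and $\mu^{n-k}\gamma_{k+1}\cdots\gamma_nv$. The vanishing condition in \eqref{eq:dilate} is $fgv=0$ at every step.

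Thus $gx$ and $gx+\mu^ngv$ both lie in $\cU_{i_1}$, and $f$ takes the same value on them. By \eqref{eq:chart},
\[
\mu^n\|gv\|\le\tfrac2\eps\|gx\|\le\tfrac2\eps\,\sigma_1(g).
\]
Since $v\in W$ was an arbitrary vector of norm $r$, we conclude from \eqref{eq:facts} that $\sigma_2(g)\le\|g|_W\|\le\frac{2}{\eps r}\mu^{-n}\sigma_1(g)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $c$ be the constant of Lemma~\ref{lem:product}.

\begin{proof}[Proof of parts \ref{ii}--\ref{iv}]
Applying Lemma~\ref{lem:product} $n-1$ times gives \ref{ii} and \ref{iii}, with the constants $c^{n-1}\ge c^n$ and $c^{2n-2}$ respectively. If $n$ is even, every power $g^k$ is a reduced word, so the lemma also gives $\gap(g^k)\ge c^{2k-2}\big(\gap(g)\big)^k$. By \eqref{eq:facts},
\[
\frac{\ell_1}{\ell_2}(g)\ge c^2\,\gap(g)\ge c^{2n}\,\gap(\gamma_1)\cdots\gap(\gamma_n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of part \ref{i}]
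Put $\Phi=c^2\gap$. Then $\Phi\ge c^2$, and Lemma~\ref{lem:product} says that $\Phi(gh)\ge\Phi(g)\Phi(h)$ for reduced concatenations. As $c\le1$, this remains true if $g$ or $h$ is the empty word.

By $1$-divergence, the set $F$ of letters $\gamma$ with $\Phi(\gamma)<2c^{-4}$ is finite. Lemma~\ref{lem:finite} provides $N\ge1$ such that $\Phi\ge2$ on reduced words of length $N$ with letters in $F$. Any other reduced word of length $N$ has the form $g\gamma h$ with $\gamma\notin F$, and then $\Phi(g\gamma h)\ge c^2\cdot2c^{-4}\cdot c^2=2$. So $\Phi\ge2$ on all reduced words of length $N$.

Now cut a reduced word $g$ of length $n$ into $\lfloor n/N\rfloor$ blocks of length $N$ and a possibly empty remainder. This gives $\Phi(g)\ge2^{\lfloor n/N\rfloor}c^2$, and \ref{i} follows with $\lambda=2^{1/N}$.
\end{proof}

\subsection{A consequence of Theorem~\ref{thm:main}}

The next statement is an intermediate step in the original proof \cite[Prop.~3.3]{TW}. Here it comes afterwards.

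\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, the semigroup generated by $\Gamma_1$ and $\Gamma_2$ is $1$-divergent.
\end{corollary}

\begin{proof}
A shortest expression for an element $g\ne I_d$ as a product of elements of $\Gamma_1\cup\Gamma_2$ is a reduced word. If $\gap(g)\le M$, then \ref{i} bounds the length of this word, and \ref{iii} then bounds $\gap$ on its letters. Only finitely many words satisfy both bounds.
\end{proof}

\section{Free products of discrete groups}

This section proves Theorem~\ref{thm:free} and is independent of the previous one.

\subsection{A transvection}

Let $E$ be the space of pairs $(X,y)$, where $X$ is a real symmetric $d\times d$ matrix and $y\in\R$, with the Euclidean norm $\|(X,y)\|^2=\tr(X^2)+y^2$. Define a representation $\tau$ of $\SL_d(\R)$ on $E$, a vector $x$ and a linear form $f$ by
\[
\tau(g)(X,y)=(gXg^t,y),\qquad x=(I_d,1),\qquad f(X,y)=\tr X-dy.
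\]
Then $fx=0$, $\ 1\le\|x\|\le d$ and $\|f\|\le2d$. Since $\sigma_1(g)\ge1$ on $\SL_d(\R)$, we also have
\begin{equation}\label{eq:trace}
\|\tau(g)\|\le\sigma_1(g)^2,\qquad f\tau(g)x=\tr(gg^t)-d\ge\sigma_1(g)^2-d.
\end{equation}
Let $w$ be the transvection $wz=z+64d^2(fz)x$. It fixes $x$, and $w^kz=z+64d^2k(fz)x$ for all $k\in\mathbb{Z}$. Let $B\subset E$ be the closed ball of radius $\frac1{8d}$ about $x$. Every $z\in B$ satisfies $\frac12\|x\|\le\|z\|\le2d$.

\begin{lemma}\label{lem:transvection}
Let $g\in\SL_d(\R)$ satisfy $s:=\sigma_1(g)^2\ge2d$. For all $z\in B$ and all integers $k\ne0$, we have $w^k\tau(g)z=az'$ with $z'\in B$ and $|a|\ge16d^2s$.
\end{lemma}

\begin{proof}
By \eqref{eq:trace}, $f\tau(g)z\ge s-d-2d\cdot s\cdot\frac1{8d}\ge\frac s4$. So $a=64d^2k\,f\tau(g)z$ satisfies $|a|\ge16d^2s$. Now $w^k\tau(g)z=az'$ for $z'=x+a^{-1}\tau(g)z$, and $\|z'-x\|\le\frac{2ds}{16d^2s}=\frac1{8d}$.
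\end{proof}

\subsection{Proof of Theorem~\ref{thm:free}}

Adding a trivial summand preserves discreteness and faithfulness, and does not decrease the ratio of the extreme singular values. So we may take $m=\dim E=\frac{d(d+1)}2+1$, and identify $E$ isometrically with $\R^m$. Define $\rho$ to be $w\tau(\cdot)w^{-1}$ on the first factor and $w^{-1}\tau(\cdot)w$ on the second.

Since $\Gamma_i$ is discrete, only finitely many of its elements satisfy $\sigma_1^2<2d$. By Malcev's theorem \cite{Malcev}, finitely generated linear groups are residually finite. Hence $\Gamma_i$ has a finite-index subgroup $H_i$ whose nontrivial elements all satisfy $\sigma_1^2\ge2d$.

For a reduced word $g=\gamma_1\cdots\gamma_n\in H_1\ast H_2$ with $n\ge1$, we have
\[
\rho(g)x=w^{k_1}\tau(\gamma_1)\,w^{k_2}\tau(\gamma_2)\cdots w^{k_n}\tau(\gamma_n)\,x,
\]
where $k_1=\pm1$ and the other exponents are $\pm2$. Applying Lemma~\ref{lem:transvection} $n$ times gives $\rho(g)x=az$ with $z\in B$ and $|a|\ge\prod_j16d^2\sigma_1(\gamma_j)^2$. Therefore
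\begin{equation}\label{eq:norm}
\sigma_1(\rho(g))\ge\frac{|a|}2\ge2\prod_{j=1}^n\sigma_1(\gamma_j)^2.
\end{equation}
In particular, every nontrivial element of $H_1\ast H_2$ is sent to a matrix of norm at least $2$, so $\rho$ is faithful and discrete on $H_1\ast H_2$. Applied to $g^{-1}=\gamma_n^{-1}\cdots\gamma_1^{-1}$, inequality \eqref{eq:norm} reads
\[
\sigma_m(\rho(g))^{-1}\ge2\prod_{j=1}^n\sigma_d(\gamma_j)^{-2}.
\]
Multiplying the two inequalities proves the theorem.\qed

\begin{thebibliography}{99}

\bibitem{BKM} B.~B\'ar\'any, A.~K\"aenm\"aki and I.~D.~Morris, \emph{Domination, almost additivity, and thermodynamic formalism for planar matrix cocycles}, Israel J. Math. 239 (2020). Numbering as in arXiv:1802.01916.

\bibitem{BG} J.~Bochi and N.~Gourmelon, \emph{Some characterizations of domination}, Math. Z. 263 (2009), 221--231.

\bibitem{BM} J.~Bochi and I.~D.~Morris, \emph{Continuity properties of the lower spectral radius}, Proc. Lond. Math. Soc. 110 (2015), 477--509.

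\bibitem{DGK} J.~Danciger, F.~Gu\'eritaud and F.~Kassel, \emph{Combination theorems in convex projective geometry}, arXiv:2407.09439.

\bibitem{DK} S.~Dey and M.~Kapovich, \emph{Klein--Maskit combination theorem for Anosov subgroups: free products}, Math. Z. 305 (2023).

\bibitem{Dubois} L.~Dubois, \emph{Projective metrics and contraction principles for complex cones}, J. Lond. Math. Soc. 79 (2009), 719--737.

\bibitem{EH} C.~J.~Earle and R.~S.~Hamilton, \emph{A fixed point theorem for holomorphic mappings}, in Global Analysis, Proc. Sympos. Pure Math. 16, Amer. Math. Soc., 1970, 61--65.

\bibitem{Harris} L.~A.~Harris, \emph{Fixed points of holomorphic mappings for domains in Banach spaces}, Abstr. Appl. Anal. 2003, no.~5, 261--274.

\bibitem{Malcev} A.~I.~Malcev, \emph{On isomorphic matrix representations of infinite groups}, Mat. Sbornik 8(50) (1940), 405--422.

\bibitem{Rugh} H.~H.~Rugh, \emph{Cones and gauges in complex spaces: spectral gaps and complex Perron--Frobenius theory}, Ann. of Math. 171 (2010), 1707--1752.

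\bibitem{Ts} K.~Tsouvalas, \emph{Nonarchimedean discrete groups and quasi-isometric doubles of free groups}, arXiv:2610.16291.

\bibitem{TW} K.~Tsouvalas and T.~Weisman, \emph{Singular value gap estimates for free products of semigroups}, arXiv:2409.20330.

\end{thebibliography}

\end{document}
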